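\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Conj}[Th]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}

\begin{document}

\title[Non-recurrent limits of periodic minimizers]
{Non-Recurrent Limits of Periodic Minimizers on the Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove Moser's conjecture that every limit of periodic minimizers in a totally irrational direction is recurrent. For area-minimizing hypersurfaces of the $n$-torus, $3\le n\le 7$, we start from an arbitrary metric. We show that in all but countably many totally irrational directions with positive Mather barrier, a $C^{1,\gamma}$-small conformal change inside a gap produces a counterexample. For Moser's non-parametric problems we give an explicit counterexample in every dimension and for every totally irrational rotation vector. On the other hand, for a fixed metric or integrand the conjecture fails only on a meager set of directions.
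\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

This paper concerns the way in which closed area-minimizing hypersurfaces of a Riemannian torus $(\T^n=\R^n/\Z^n,g)$ accumulate when their homology classes approach an irrational direction. The question belongs to the higher-dimensional Aubry--Mather theory founded by Moser \cite{moser} and Bangert \cite{uniq,lam} for graphs. The parametric theory was developed by Auer and Bangert \cite{auer,AB} and by Caffarelli and de la Llave \cite{CdlL}.

Let $3\le n\le 7$. For a direction $\alpha\in S^{n-1}\subset H_{n-1}(\T^n,\R)\cong\R^n$, let $\M_\alpha$ be the family of area-minimizing hypersurfaces of the universal cover that have the Birkhoff property and direction $\alpha$. If $r$ is a primitive integer class, the lifts of its closed minimizers form a subfamily $\M_r^{per}$ of $\M_{r/|r|}$. If $\alpha$ is totally irrational, $\M_\alpha$ is a lamination, and it has a unique minimal set $\M_\alpha^{rec}$ under integer translations. The members of $\M_\alpha^{rec}$ are called \textit{recurrent}. Nguyen \cite{N1} recently proved that $\M_\alpha$ is a foliation exactly when a min-max barrier $\Delta W_\alpha$, modeled on that of Mather, vanishes.

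Irrational minimizers are constructed as limits of periodic ones, so it is natural to ask which of them arise in this way.

\begin{Def}
Let $\alpha$ be totally irrational. We denote by $\M_\alpha^{lim}$ the set of locally smooth limits of sequences $\Sigma_j\in\M_{r_j}^{per}$ with $r_j/|r_j|\to\alpha$.
\end{Def}

A theorem of Bangert \cite{uniq} gives the first of the inclusions
\begin{equation}\label{chain}
\M_\alpha^{rec}\subset\M_\alpha^{lim}\subset\M_\alpha .
\end{equation}
The following conjecture is attributed to Moser, and stated to be open, in \cite[Section 5]{N1}.

\begin{Conj}[Moser]\label{conj}
For every totally irrational $\alpha$, we have $\M_\alpha^{lim}=\M_\alpha^{rec}$.
\end{Conj}

Our first main theorem shows that the conjecture is false, and that counterexamples lie close to any lamination with gaps, outside a countable set of directions. For $\psi\in C^\infty(\T^n)$ we write
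\[
g_\psi:=e^{-2\psi/(n-1)}g ,
\]
so that the area element of a hypersurface is multiplied by $e^{-\psi}$.

\begin{Th}\label{main1}
Let $3\le n\le7$ and let $g$ be any smooth metric on $\T^n$. There is a countable set $Z\subset S^{n-1}$ with the following property. Suppose that $\alpha\notin Z$ is totally irrational and that $\M_\alpha(g)$ is not a foliation, or equivalently that $\Delta W_\alpha>0$. Then for all $\varepsilon>0$ and $0<\gamma<1$ there is a smooth function $\psi\ge0$, supported in the projection of a gap of $\M_\alpha(g)$ and satisfying $\|\psi\|_{C^{1,\gamma}}<\varepsilon$, such that
\[
\M_\alpha^{rec}(g_\psi)=\M_\alpha^{rec}(g)
\qquad\text{and}\qquad
\M_\alpha^{lim}(g_\psi)\neq\M_\alpha^{rec}(g_\psi).
\]
More precisely, there are primitive classes $r_j$ with $r_j/|r_j|\to\alpha$ such that every closed $g_\psi$-minimizer in the class $r_j$ meets a fixed compact set disjoint from the recurrent lamination.
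\end{Th}

The last assertion shows that the failure does not come from a poor choice among several closed minimizers. Bangert \cite{gaps} constructed conformally flat metrics without any minimal foliation (see also \cite[Section 8]{N1}), so we obtain the following.

\begin{Cor}
For all but countably many totally irrational $\alpha$, there is a smooth conformally flat metric on $\T^n$ for which a non-recurrent element of $\M_\alpha$ is a limit of periodic minimizers.
\end{Cor}

Moser's own setting is that of minimizing graphs $u:\R^m\to\R$ of a periodic integral $\int F(x,u,Du)\,dx$, which we recall in Section \ref{sec2}. There we can treat every dimension and every direction.

\begin{Th}\label{main2}
Let $m\ge1$, and let $\alpha\in\R^m$ satisfy $\alpha\cdot k\notin\Z$ for all $k\in\Z^m\setminus\{0\}$. There is a smooth integrand $F$ in Moser's class for which $\M_\alpha^{lim}\ne\M_\alpha^{rec}$.
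\end{Th}

For $m=1$, this says that at any prescribed irrational rotation number, the periodic minimizing orbits of a convex time-periodic Lagrangian can accumulate outside the Mather set.

In both theorems the functional is chosen after the direction. If the functional is fixed first, the conjecture holds in generic directions.

\begin{Th}\label{main3}
For every smooth metric on $\T^n$, $3\le n\le7$, and for every integrand in Moser's class, the set of totally irrational $\alpha$ with $\M_\alpha^{lim}\neq\M_\alpha^{rec}$ is meager.
\end{Th}

We briefly describe the idea behind Theorem \ref{main1}. Lower the metric inside a gap by $s\psi$, and let $s_\beta(\psi)$ be the largest $s$ for which the old recurrent leaves of direction $\beta$ still minimize. At $s=s_\alpha(\psi)$ we obtain a counterexample unless $\alpha$ is a local minimum of $\beta\mapsto s_\beta(\psi)$. Unique continuation shows that the functions $s_\alpha$ and $s_\beta$ cannot agree on an open set of $\psi$ when $\beta\ne\pm\alpha$. A category argument then shows that only countably many directions can be local minima for all $\psi$.

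\subsection{Examples and related work}
\subsubsection{Non-recurrent minimizers}
Lowering the metric in a gap up to a critical parameter is Bangert's device for producing non-recurrent minimizers; see \cite{dyn} and \cite[Section 5]{N1}. It shows that the outer terms of \eqref{chain} can differ, but it does not decide whether the new leaf is a limit of periodic ones. Indeed, Remark \ref{both} gives such leaves that are not. What is new here is the comparison of critical parameters in different directions.

Nguyen \cite[Section 5]{N1} found a necessary condition for a counterexample: if an isolated non-recurrent leaf is a limit of periodic minimizers, then the approximating classes contain further stable hypersurfaces.

\subsubsection{Solvable models}
The construction for Theorem \ref{main2} is a smooth relative of Aubry's piecewise parabolic Frenkel--Kontorova chain \cite{aubry}. It reduces to a lattice gas with convex interactions, whose ground states are Sturmian, as in Hubbard's work \cite{hubbard}. We add a second, tilted well, which makes the critical parameter strictly monotone in the rotation vector. Theorem \ref{main3} is in the spirit of Fort's theorem \cite{fort} on points of continuity of semicontinuous set-valued maps.

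\subsection{Plan of the paper}
Section \ref{sec2} collects the known results that we use. Section \ref{sec3} contains a comparison lemma inside a gap, and Section \ref{sec4} studies the critical parameter. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}. The last section lists what remains open.

\section{Aubry--Mather theory on tori}\label{sec2}

\subsection{Area-minimizing hypersurfaces}
Let $\pi:\R^n\to\T^n$ be the projection and $\tau_k(x)=x+k$. A \textit{leaf} of $\M_\alpha(g)$ is a connected hypersurface $\Sigma=\partial E\subset\R^n$ with the following properties:
\begin{itemize}
\item it minimizes $g$-area under compactly supported variations;
\item each $\tau_kE$, $k\in\Z^n$, contains $E$ or is contained in $E$;
\item $E\subset\tau_kE$ whenever $k\cdot\alpha>0$.
\end{itemize}
Only the first property involves the metric. We say that a leaf \textit{meets} a subset of $\T^n$ if its projection does. We write $\I$ for the set of totally irrational directions, that is, those with $k\cdot\alpha\ne0$ for all $k\in\Z^n\setminus\{0\}$. For an integer class $r$ we abbreviate $\M_r=\M_{r/|r|}$.

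The following results come from \cite{auer,AB,CdlL,CGN,JG}, and are gathered in \cite[Sections 4 and 5]{N1}.

\begin{Th}\label{known}
Let $3\le n\le7$.
\begin{enumerate}
\item Each $\M_\alpha(g)$ is nonempty. Its leaves are smooth and properly embedded, and each lies in a slab normal to $\alpha$ and separates the two sides of that slab.
\item Suppose that $g_j\to g$ smoothly, that $\alpha_j\to\alpha$, and that the leaves $\Sigma_j\in\M_{\alpha_j}(g_j)$ meet a fixed compact subset of $\R^n$. Then a subsequence converges locally smoothly to a leaf of $\M_\alpha(g)$.
\item For a primitive class $r$, the set $\M_r^{per}$ is a nonempty subset of $\M_r$. A leaf of $\M_r$ that intersects a leaf of $\M_r^{per}$ coincides with it.
\item For $\alpha\in\I$, the leaves of $\M_\alpha$ are pairwise disjoint and totally ordered, and $\M_\alpha^{rec}$ is the unique minimal set of the $\Z^n$-action. In particular, it lies in the closure of every orbit. Each gap of $\M_\alpha^{rec}$ is bounded by two recurrent leaves and is disjoint from its nontrivial translates, so it has finite volume.
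\end{enumerate}
\end{Th}

Part (2) is usually stated for a fixed metric. The version above follows from the same compactness theorem for minimizing boundaries, since the Birkhoff inclusions pass to the limit and the limit is connected by \cite[Corollary 4.16]{CGN}.

We record two consequences.

\begin{Lemma}\label{basic}
\begin{enumerate}
\item For an open set $B\subset\T^n$, the set
\[
\Omega_B(g):=\{\beta\in S^{n-1}:\text{ every leaf of }\M_\beta(g)\text{ meets }B\}
\]
is open.
\item If $\alpha\in\I$ and the families $\M_\alpha(g_1)$ and $\M_\alpha(g_2)$ have a leaf in common, then $\M_\alpha^{rec}(g_1)=\M_\alpha^{rec}(g_2)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $\beta_j\to\beta$ and that $\Sigma_j\in\M_{\beta_j}$ misses $B$. After integer translations, a subsequence converges to a leaf of $\M_\beta$ that misses $B$. This proves (1). In (2), both sets are the unique minimal set in the orbit closure of the common leaf.
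\end{proof}

\subsection{Moser's class}
A smooth function $F(x,u,p)$ on $\R^m\times\R\times\R^m$ belongs to \textit{Moser's class} if it is $\Z^{m+1}$-periodic in $(x,u)$ and, for some $C>0$,
\begin{gather*}
C^{-1}I\le F_{pp}\le CI,\qquad |F_{px}|+|F_{pu}|\le C(1+|p|),\\
|F_{xx}|+|F_{xu}|+|F_{uu}|\le C(1+|p|^2).
\end{gather*}
Here $\M_\alpha(F)$ consists of the minimizers whose graphs have no self-intersections modulo $\Z^{m+1}$ and for which $u-\alpha\cdot x$ is bounded. For $r\in\mathbb Q^m$, the set $\M_r^{per}$ consists of those whose graphs are invariant under every $(k,r\cdot k)\in\Z^{m+1}$. We call $\alpha$ totally irrational if $\alpha\cdot k\notin\Z$ for all $k\ne0$, and we define $\M_\alpha^{lim}$ as before.

By \cite{moser,uniq,lam}, Theorem \ref{known} holds for these graphs, and therefore so does Lemma \ref{basic}. The minimizers have bounded gradient, and the compactness statement holds in $C^1_{\mathrm{loc}}$ when $F$ varies in a compact smooth family.

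\section{A comparison lemma}\label{sec3}

We will use the following elementary observation repeatedly.
\begin{equation}\label{obs}
\begin{gathered}
\text{If $g_1\ge g_2$, and $g_1=g_2$ along a $g_2$-minimizer $\Sigma$,}\\
\text{then $\Sigma$ is a $g_1$-minimizer.}
\end{gathered}
\end{equation}
Since gaps have finite volume, it has a converse as long as the recurrent leaves survive.

\begin{Lemma}\label{compare}
Let $\alpha\in\I$ and let $g_1\ge g_2$ be conformal metrics. Suppose that $\M_\alpha^{rec}(g_1)\subset\M_\alpha(g_2)$ and that $g_1=g_2$ along these leaves. Then
\[
\M_\alpha(g_1)=\{\Sigma\in\M_\alpha(g_2):\ g_1=g_2\text{ along }\Sigma\}.
\]
\end{Lemma}

\begin{proof}
The inclusion $\supset$ is \eqref{obs}. Let $\Sigma=\partial E\in\M_\alpha(g_1)$. We may assume that $\Sigma$ is not recurrent. Then it lies in a gap $G$ of $\M_\alpha^{rec}(g_1)$, whose lower boundary we denote by $\Sigma^-=\partial E^-$. Since $G$ has finite volume, the coarea formula gives radii $R_j\to\infty$, with spheres transverse to $\Sigma$ and $\Sigma^-$, such that
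\[
\mathcal H^{n-1}(G\cap\partial B_{R_j})\longrightarrow0 .
\]
Write $P_j^i$ for the $g_i$-perimeter in the open ball $B_{R_j}$, and let $E'$ be any set of locally finite perimeter that agrees with $E$ outside a compact set.

We compare $E$ with $(E^-\cap B_{R_j})\cup(E\setminus B_{R_j})$ in the metric $g_1$, and $E^-$ with $(E'\cap B_{R_j})\cup(E^-\setminus B_{R_j})$ in the metric $g_2$. For large $j$, the boundary added on the sphere lies in $G$ in both cases. Hence
\begin{equation}\label{chainineq}
P_j^1(E)\le P_j^1(E^-)+o(1)=P_j^2(E^-)+o(1)\le P_j^2(E')+o(1).
\end{equation}
First take $E'=E$. The sequence $P_j^1(E)-P_j^2(E)$ is nonnegative and nondecreasing, so it vanishes, and $g_1=g_2$ along $\Sigma$. For general $E'$, the difference $P_j^2(E')-P_j^2(E)$ is independent of $j$ for large $j$, and \eqref{chainineq} now shows that it is nonnegative. Thus $\Sigma\in\M_\alpha(g_2)$.
\end{proof}

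\section{Critical conformal factors}\label{sec4}

In this section the metric $g$ is fixed. We call a pair of open sets $B\subset\T^n$ and $U\subset S^{n-1}$ \textit{admissible} if no leaf of $\M_\beta(g)$ with $\beta\in U$ meets $\overline B$. Fix such a pair and put
\[
\Psi:=\{\psi\in C^\infty(\T^n):\ \psi\ge0,\ \psi=0\text{ outside }B\}.
\]
This is a closed cone in $C^\infty(\T^n)$, hence a separable complete metric space.

\begin{Def}
For $\beta\in U\cap\I$ and $\psi\in\Psi$, set
\[
\C_\beta:=\{\psi\in\Psi:\ \M_\beta^{rec}(g)\subset\M_\beta(g_\psi)\},\qquad
s_\beta(\psi):=\sup\{s\ge0:\ s\psi\in\C_\beta\}.
\]
\end{Def}

The set $\C_\beta$ is closed and contains $0$. By \eqref{obs}, if $\psi\in\C_\beta$ and $\psi'\in\Psi$ satisfies $\psi'\le\psi$, then $\psi'\in\C_\beta$. Thus $s\psi\in\C_\beta$ exactly when $s\le s_\beta(\psi)$. By Lemma \ref{basic}(2), the recurrent set is the same for all $\psi\in\C_\beta$. Consequently, Lemma \ref{compare} applies to $g_{\psi'}\ge g_\psi$ whenever $\psi'\le\psi$ both lie in $\C_\beta$.

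\begin{Prop}\label{threshold}
Let $\beta\in U\cap\I$, $\psi\in\Psi$ and $s\in[0,\infty)$.
\begin{enumerate}
\item If $s>s_\beta(\psi)$, then every leaf of $\M_\beta(g_{s\psi})$ meets $\{\psi>0\}$.
\item If $s<s_\beta(\psi)$, then no leaf of $\M_\beta(g_{s\psi})$ meets $\overline B$.
\item If $s=s_\beta(\psi)$, then some leaf of $\M_\beta(g_{s\psi})$ meets $\{\psi>0\}$.
\item The function $s_\beta:\Psi\to(0,\infty]$ is continuous.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) By \eqref{obs}, a leaf that misses $\{\psi>0\}$ also belongs to $\M_\beta(g)$. Lemma \ref{basic}(2) then gives $s\psi\in\C_\beta$.

(2) Choose $t$ with $s<t<s_\beta(\psi)$. Lemma \ref{compare}, applied to $g_{s\psi}\ge g_{t\psi}$, shows that $\psi$ vanishes along every leaf of $\M_\beta(g_{s\psi})$. Such a leaf belongs to $\M_\beta(g)$, so it misses $\overline B$.

(3) Let $t\downarrow s$. By (1) and compactness, some leaf of $\M_\beta(g_{s\psi})$ meets $\overline B$. It does not belong to $\M_\beta(g)$, so by \eqref{obs} it meets $\{\psi>0\}$.

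(4) Upper semicontinuity holds because $\C_\beta$ is closed. Now suppose that $s=0$ or $s<s_\beta(\psi)$. Then no leaf of $\M_\beta(g_{s\psi})$ meets $\overline B$. By compactness, the same holds for every element of $\Psi$ near $s\psi$, and by (1) these elements lie in $\C_\beta$. Hence $s\psi$ is an interior point of $\C_\beta$. This gives positivity and lower semicontinuity.
\end{proof}

The next proposition is the key step. It says that the critical parameter, viewed as a function of $\psi$, determines the direction.

\begin{Prop}\label{separate}
Let $\alpha,\beta\in U\cap\I$. If $s_\alpha=s_\beta<\infty$ on a nonempty open subset $V$ of $\Psi$, then $\beta=\pm\alpha$.
\end{Prop}

\begin{proof}
Fix $\psi\in V$ and put $s=s_\alpha(\psi)=s_\beta(\psi)$. By Proposition \ref{threshold}(3), there is a leaf $\Sigma\in\M_\alpha(g_{s\psi})$ that meets $\{\psi>0\}$. Choose a smooth function $\varphi:\T^n\to[0,1]$ whose zero set is exactly $\overline{\pi(\Sigma)}$, and choose $0<\eta<1$ so small that
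\[
\psi':=(1-\eta\varphi)\psi\in V.
\]
Since $\psi'\le\psi$, we have $s_\alpha(\psi')\ge s$. Since $\psi'=\psi$ along $\Sigma$, this leaf belongs to $\M_\alpha(g_{s\psi'})$, and it meets $B$. Proposition \ref{threshold}(2) therefore gives $s_\alpha(\psi')=s$.

It follows that $s_\beta(\psi')=s$. So there is a leaf $\Sigma'\in\M_\beta(g_{s\psi'})$ that meets $\{\psi'>0\}=\{\psi>0\}$. Both $s\psi'$ and $s\psi$ lie in $\C_\beta$. By Lemma \ref{compare}, $\Sigma'$ belongs to $\M_\beta(g_{s\psi})$, and $\varphi\psi=0$ along $\Sigma'$. Therefore
\begin{equation}\label{contained}
\emptyset\ne\pi(\Sigma')\cap\{\psi>0\}\subset\overline{\pi(\Sigma)}.
\end{equation}

We claim that the translates of $\Sigma$ form a locally finite family in $\pi^{-1}(B)$. The recurrent leaves of $\M_\alpha(g_{s\psi})$ miss $\overline B$, so each point of $\pi^{-1}(B)$ lies in one of their gaps. Distinct translates of $\Sigma$ lie in distinct gaps by Theorem \ref{known}(4). The claim follows.

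By \eqref{contained}, an open piece of $\Sigma'$ lies in some translate $\tau_k\Sigma$. Both hypersurfaces are connected, properly embedded and $g_{s\psi}$-minimal. By unique continuation \cite{aronszajn}, they coincide. This hypersurface lies in a slab normal to $\alpha$ and in a slab normal to $\beta$, and it separates the two sides of each. Hence $\beta=\pm\alpha$.
\end{proof}

For $\varepsilon>0$, $0<\gamma<1$ and $\alpha\in U\cap\I$, consider the open subset
\[
O_\alpha:=\{\psi\in\Psi:\ \|\psi\|_{C^{1,\gamma}}<\varepsilon,\ s_\alpha(\psi)<1\}.
\]
We call $\alpha$ \textit{exceptional} for $(B,U,\varepsilon,\gamma)$ if $O_\alpha\ne\emptyset$ and, for every $\psi\in O_\alpha$, the function $\beta\mapsto s_\beta(\psi)$ on $U\cap\I$ has a local minimum at $\alpha$.

\begin{Cor}\label{countable}
At most countably many directions are exceptional for $(B,U,\varepsilon,\gamma)$.
\end{Cor}

\begin{proof}
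Fix countable bases of the topologies of $\Psi$ and $U$, and let $\alpha$ be exceptional. For each basic neighborhood $W$ of $\alpha$, the set
\[
\{\psi\in O_\alpha:\ s_\alpha(\psi)\le s_\beta(\psi)\text{ for all }\beta\in W\cap\I\}
\]
is closed in $O_\alpha$ by Proposition \ref{threshold}(4). These countably many sets cover $O_\alpha$. By the Baire category theorem, one of them contains a nonempty basic open set $V$. Assign the pair $(V,W)$ to $\alpha$.

If $\alpha$ and $\alpha'$ receive the same pair, then $s_\alpha\le s_{\alpha'}\le s_\alpha<1$ on $V$. Proposition \ref{separate} gives $\alpha'=\pm\alpha$. Since there are only countably many pairs, the corollary follows.
\end{proof}

\section{Proof of Theorem \ref{main1}}\label{sec5}

Fix countable bases of $\T^n$ and $S^{n-1}$. Consider all admissible pairs $(B,U)$ in which $B$ is a finite union of basic sets and $U$ is basic. Let $Z$ be the set of directions that are exceptional for such a pair and some rational $\varepsilon$ and $\gamma$. By Corollary \ref{countable}, $Z$ is countable.

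Let $\alpha\in\I\setminus Z$, and suppose that $\M_\alpha(g)$ has a gap $G$, with lower boundary $\Sigma^-$. It is enough to treat rational $\varepsilon$ and $\gamma$.

\subsection{A small supercritical factor}
Choose Fermi coordinates $(y,z)$ around a point of $\Sigma^-$, so that $\Sigma^-=\{z=0\}$ and $\{|y|<\rho,\ 0<z<\rho\}\subset G$. Let $f\ge0$ be smooth, compactly supported in $\{|y|<\rho\}$, and equal to $1$ on $\{|y|\le\rho/2\}$. Since $\Sigma^-$ is minimal, replacing it by the graph $z=\delta f(y)$ increases the $g$-area by $O(\delta^2)$.

Fix $a$ with $1+\gamma<a<2$. Choose a nonzero cutoff $\chi\ge0$ supported in $\{|y|<\rho/2\}$, and a cutoff $\zeta\ge0$ supported in $(1/2,3/2)$ with $\zeta(1)=1$. Since $\pi$ is injective on $G$, the function
\[
\psi_0:=\delta^a\chi(y)\zeta(z/\delta)
\]
descends to $\T^n$. We have $\|\psi_0\|_{C^{1,\gamma}}=O(\delta^{a-1-\gamma})$. Passing from $g$ to $g_{\psi_0}$ leaves the area of $\Sigma^-$ unchanged, and lowers that of the graph by at least $c\delta^a$ for some $c>0$. For small $\delta$ we conclude that $\|\psi_0\|_{C^{1,\gamma}}<\varepsilon$ and that $\Sigma^-$ is not $g_{\psi_0}$-minimizing.

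Choose a finite union $B$ of basic sets with $\operatorname{spt}\psi_0\subset B$ and $\overline B\subset\pi(G)$. By compactness, $(B,U)$ is admissible for some basic neighborhood $U$ of $\alpha$. If $\psi_0$ belonged to $\C_\alpha$, Lemma \ref{compare} would give $\Sigma^-\in\M_\alpha(g_{\psi_0})$. Hence $s_\alpha(\psi_0)<1$, and $O_\alpha\neq\emptyset$.

\subsection{The non-recurrent limit}
Since $\alpha$ is not exceptional, there are $\psi_1\in O_\alpha$ and directions $\beta_j\in U\cap\I$ with
\[
\beta_j\to\alpha,\qquad s_{\beta_j}(\psi_1)<s_\alpha(\psi_1).
\]
Put $\psi:=s_\alpha(\psi_1)\psi_1$. Then $\|\psi\|_{C^{1,\gamma}}<\varepsilon$ and $\psi\in\C_\alpha$. In particular,
\[
\M_\alpha^{rec}(g_\psi)=\M_\alpha^{rec}(g),
\]
and these leaves miss $\overline B$.

By Proposition \ref{threshold}(1), each $\beta_j$ lies in $\Omega_B(g_\psi)$. This set is open, so it contains the direction of a primitive class $r_j$ within distance $1/j$ of $\beta_j$. Every closed $g_\psi$-minimizer in the class $r_j$ meets $B$. Choose lifts that pass through $\pi^{-1}(B)\cap[0,1]^n$. A subsequence converges to a leaf of $\M_\alpha^{lim}(g_\psi)$ that meets $\overline B$, and this leaf is not recurrent. The proof of Theorem \ref{main1} is complete. \qed

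\section{Proof of Theorem \ref{main2}}\label{sec6}

We construct a family of integrands for which the critical parameter can be computed. Throughout this section, $\beta$ is a totally irrational vector with $|\beta|\le|\alpha|+1$, and $\delta=1/100$.

\subsection{The linear model}
We call the balls $S_k=B_{1/4}+k$, $k\in\Z^m$, the \textit{sites}, and write $S=S_0$. Choose smooth $\Z^m$-periodic functions $\chi,\omega,A_0:\R^m\to[0,1]$, radial on the cube $[-\frac12,\frac12]^m$, such that on this cube:
\begin{itemize}
\item $\chi\not\equiv0$ and $\operatorname{spt}\chi\subset B_{1/8}$;
\item $\omega=1$ on $B_{1/8}$ and $\operatorname{spt}\omega\subset B_{1/5}$;
\item $A_0=1$ on $B_{1/4}$ and $\operatorname{spt}A_0\subset B_{1/3}$.
\end{itemize}
For $0<\epsilon<1$, put
\[
A=\epsilon+(1-\epsilon)A_0,\qquad L=-\operatorname{div}(A\,D)+\chi,\qquad
\|w\|_L^2=\int A|Dw|^2+\chi w^2 .
\]
The operator $L$ is coercive on $H^1(\R^m)$. Hence, if $f$ is smooth on each site and vanishes outside finitely many sites, the function $G_f:=L^{-1}(\chi f)$ decays exponentially together with its derivatives.

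Write $G_k=G_{1_{S_k}}$ and $G=G_0$. The maximum principle gives $G_k>0$. Moreover $\sum_kG_k=1$, because the difference of the two sides is a periodic solution of $Lw=0$. The numbers
\[
U(k):=\int_S\chi G_k
\]
are positive, even in $k$ and exponentially decaying. Their sum is $\bar\chi:=\int_S\chi$.

A configuration $\mathbf n:\Z^m\to\Z$ is \textit{Sturmian} with slope $\beta$ if, for some $\theta\in\R$, either $n_k=\lceil\beta\cdot k+\theta\rceil$ for all $k$, or $n_k=\lfloor\beta\cdot k+\theta\rfloor+1$ for all $k$. We associate with it
\[
b_{\mathbf n}=\sum_kn_k1_{S_k},\qquad u_{\mathbf n}=\sum_kn_kG_k ,
\]
so that $Lu_{\mathbf n}=\chi b_{\mathbf n}$. These functions are totally ordered, have rotation vector $\beta$, and form a minimal set under the action of $\Z^{m+1}$. Let $u_\beta^-$ correspond to $n_k=\lceil\beta\cdot k\rceil$. Changing $n_0$ from $0$ to $1$ gives another Sturmian configuration, whose function is
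\[
u_\beta^+=u_\beta^-+G .
\]

\begin{Lemma}\label{small}
If $\epsilon$ is small enough, every such $u_{\mathbf n}$ satisfies
\[
|u_{\mathbf n}-n_k|+|Du_{\mathbf n}|\le\delta/2\qquad\text{on }B_{1/5}+k,\quad k\in\Z^m .
\]
\end{Lemma}

\begin{proof}
It suffices to consider $k=0$. Let $\zeta$ be a smooth compactly supported function, equal to $1$ on $B_{1/3}$, whose integer translates form a partition of unity. The function $G$ minimizes $\int A|Dw|^2+\chi(w-1_S)^2$, and $\zeta$ has energy $O(\epsilon)$. By the Poincar\'e inequality, $\|1-G\|_{L^2(S)}=O(\sqrt\epsilon)$.

Similarly, $\ell=\sum_k(\beta\cdot k)G_k$ minimizes $\int_{[-1/2,1/2]^m}A|Dw|^2+\chi w^2$ among the functions with $w-\beta\cdot x$ periodic. Comparison with $\sum_k(\beta\cdot k)\zeta(\cdot-k)$ gives $\|\ell\|_{L^2(S)}=O(\sqrt\epsilon)$.

Since $|n_k-n_0-\beta\cdot k|\le1$, we have $|u_{\mathbf n}-n_0-\ell|\le1-G$. Thus $u_{\mathbf n}-n_0$ is $O(\sqrt\epsilon)$ in $L^2(S)$. It solves $-\Delta w+\chi w=0$ in $S$, and interior estimates finish the proof.
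\end{proof}

Fix such an $\epsilon$, and consider the quadratic energy density
\[
e(u,b)=\tfrac12A|Du|^2+\tfrac12\chi(u-b)^2 .
\]
Let $f$ be as above and let $w\in H^1$ decay exponentially. Completing the square gives
\begin{equation}\label{square}
\int e(u_{\mathbf n}+w,b_{\mathbf n}+f)-e(u_{\mathbf n},b_{\mathbf n})
=Q[f]+\int\chi f\,(b_{\mathbf n}-u_{\mathbf n})+\tfrac12\|w-G_f\|_L^2 ,
\end{equation}
where $Q[f]:=\frac12\int\chi f(f-G_f)$.

\begin{Lemma}\label{sturm}
If $f=\sum_kd_k1_{S_k}$ with $d_k\in\Z$ finitely supported, then \eqref{square} is nonnegative.
\end{Lemma}

\begin{proof}
Put $n'_k=n_k+d_k$. The first two terms on the right of \eqref{square} add up to
\begin{equation}\label{gas}
\frac14\sum_{k\ne l}U(k-l)\big[(n'_k-n'_l)^2-(n_k-n_l)^2\big].
\end{equation}
Let $t=\beta\cdot(k-l)$ and $J(k-l)=\lfloor t\rfloor+\lceil t\rceil$. Every integer $j$ satisfies $(j-\lfloor t\rfloor)(j-\lceil t\rceil)\ge0$, with equality for $j=n_k-n_l$. Hence the bracket in \eqref{gas} is at least $J(k-l)(d_k-d_l)$. Since $UJ$ is odd and summable, these lower bounds add up to zero.
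\end{proof}

\subsection{A tilted well}
Let $H=G_{x_11_S}$. This function is odd in $x_1$, and it is positive for $x_1>0$ by the maximum principle in the half-space. Hence
\[
D(k):=\int_S\chi x_1G_k=\int_{S_k}\chi H
\]
has the same sign as $k_1$, and it vanishes when $k_1=0$. Define
\[
\mu(\beta):=\int_S\chi x_1u_\beta^-=\sum_k\lceil\beta\cdot k\rceil D(k).
\]
If $\beta=\alpha+te_1$ with $t>0$, then every term of $\mu(\beta)-\mu(\alpha)$ is nonnegative, and those with $t|k_1|>1$ are positive. Therefore
\begin{equation}\label{monotone}
\mu(\alpha+te_1)>\mu(\alpha)\qquad\text{for }t>0 .
\end{equation}

For $f$ supported on $S$, put $P_\beta[f]=Q[f]-\int_S\chi fu_\beta^-$. This is the minimum over $w$ of \eqref{square} at $u_\beta^-$. Since $\lceil\beta\cdot k\rceil+\lceil-\beta\cdot k\rceil=1$ for $k\neq0$, we have
\[
\int_S\chi u_\beta^-=\frac12\sum_{k\ne0}U(k)=Q[1_S]>0 .
\]
So $P_\beta[0]=P_\beta[1_S]=0$. For $c=(\frac12+\eta x_1)1_S$, the mixed term of $Q$ vanishes by parity, and
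\begin{equation}\label{P}
P_\beta[c]=-\tfrac14Q[1_S]+\eta^2Q[x_11_S]-\eta\,\mu(\beta).
\end{equation}
Fix $0<\eta<1$ so small that $P_\alpha[c]<0$ and $\eta(|H|+|DH|)\le\delta/2$ everywhere.

\subsection{The integrands}
Choose a smooth function $W(x,u)\ge0$ on $\overline S\times\R$, $1$-periodic in $u$, such that:
\begin{itemize}
\item $W\ge\frac12u^2$ for $|u|\le2\delta$, with equality for $|u|\le\delta$;
\item $W\ge\frac12(u-c(x))^2$ for $|u-\frac12|\le2\delta$, with equality for $|u-\frac12|\le\delta$;
\item $W\ge2$ when $\operatorname{dist}(u,\frac12\Z)\ge2\delta$.
\end{itemize}
Copy it periodically to the other sites. Let $\kappa:\R\to[0,1]$ be smooth and $1$-periodic, equal to $1$ within distance $2\delta$ of $\frac12+\Z$, and zero beyond distance $3\delta$. Let $\Phi\ge0$ be a smooth convex function on $\R^m$ with bounded Hessian, such that $\Phi(p)=0$ for $|p|\le\delta$ and $\Phi(p)\ge(|p|-2\delta)_+^2$ for all $p$. For $s\in[0,1]$, put $W_s=W+s\kappa$ and
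\[
F_s(x,u,p)=\tfrac12A(x)|p|^2+M\omega(x)\Phi(p)+\chi(x)W_s(x,u).
\]
These integrands belong to Moser's class and increase with $s$. They depend on $s$ only in the open set
\[
\mathcal O=\{(x,u):\chi(x)\kappa(u)>0\}.
\]
By Lemma \ref{small}, the graph of $u_{\mathbf n}$ misses $\overline{\mathcal O}$, and $F_s=e(u_{\mathbf n},b_{\mathbf n})$ along it.

The term $M\omega\Phi$ prevents a competitor from saving energy by using two wells on the same site. For $h\in\frac12\Z$, define
\[
w_h(x,u)=
\begin{cases}
\frac12(u-h)^2,&h\in\Z,\\
\frac12(u-h-\eta x_1)^2+s,&h\notin\Z.
\end{cases}
\]

\begin{Lemma}\label{site}
If $M$ is large enough, the following holds for all $s\in[0,1]$ and $v\in H^1(S)$. Let $\bar v$ be the mean of $v$ on $B_{1/8}$, and let $h$ be a nearest point of $\frac12\Z$ to $\bar v$. Then
\[
\int_SM\omega\Phi(Dv)+\chi W_s(x,v)\ge\int_S\chi\,w_h(x,v).
\]
If $s=1$, the same inequality holds with $h$ a nearest integer to $\bar v$.
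\end{Lemma}

\begin{proof}
Suppose that $|u-\bar v|\le2\delta$. If $|u-h|\le2\delta$, then $W_s\ge w_h$ by construction. Otherwise $W_s\ge2\ge w_h$ in the first case of the lemma, and $W_1\ge1\ge w_h$ in the second. For $|u-\bar v|\ge2\delta$, we use only $W_s\ge0$. It follows that for all $u$,
\[
w_h(x,u)-W_s(x,u)\le C\,\vartheta(u-\bar v),\qquad\vartheta(t):=(|t|-\delta)_+^2,
\]
with an absolute constant $C$. The ball $B_{1/8}$ has diameter $1/4$, so Jensen's inequality along segments gives
\[
\int_{B_{1/8}}\vartheta(v-\bar v)\le2^m\int_{B_{1/8}}\vartheta(|Dv|/4)\le2^m\int_S\omega\Phi(Dv).
\]
We may therefore take $M=2^mC$.
\end{proof}

Let $v$ be a compactly supported variation of $u_{\mathbf n}$. Applying the second case of Lemma \ref{site} on each site, and then Lemma \ref{sturm}, we find that
\[
\int F_1(x,v,Dv)-F_1(x,u_{\mathbf n},Du_{\mathbf n})\ge0 .
\]
Thus the Sturmian functions minimize $F_1$, and they form the set $\M_\beta^{rec}(F_1)$. An $F_s$-minimizer whose graph misses $\mathcal O$ also minimizes $F_1$. Exactly as in Proposition \ref{threshold}(1), this yields:
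\begin{equation}\label{meets}
\begin{gathered}
\text{If $u_\beta^-$ does not minimize $F_s$,}\\
\text{then every graph in $\M_\beta(F_s)$ meets $\mathcal O$.}
\end{gathered}
\end{equation}

Now consider the competitor
\[
u_\beta^-+G_c=\tfrac12(u_\beta^-+u_\beta^+)+\eta H .
\]
On $B_{1/5}$ it is within $\delta$ of $\frac12$, and on $B_{1/5}+k$ with $k\ne0$ it is within $\delta$ of $\lceil\beta\cdot k\rceil$. Its gradient on these balls is at most $\delta$. By \eqref{square}, its $F_s$-energy relative to $u_\beta^-$ equals $P_\beta[c]+s\bar\chi$. Cutting off $G_c$ far away, we obtain:
\begin{equation}\label{negative}
\text{If $P_\beta[c]+s\bar\chi<0$, then $u_\beta^-$ does not minimize $F_s$.}
\end{equation}

\subsection{The critical parameter}
The set of $s\in[0,1]$ for which $u_\alpha^-$ minimizes $F_s$ is a closed interval $[s_*,1]$. Since $P_\alpha[c]<0$, statement \eqref{negative} gives $s_*>0$. The recurrent minimizers of $F_{s_*}$ with rotation vector $\alpha$ are the Sturmian functions.

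\begin{Lemma}\label{critical}
We have $P_\alpha[c]+s_*\bar\chi=0$.
\end{Lemma}

\begin{proof}
The inequality $\ge$ follows from \eqref{negative}. For the converse, let $s\uparrow s_*$. By \eqref{meets} and compactness, the graph of some $v\in\M_\alpha(F_{s_*})$ meets $\overline{\mathcal O}$. After an integer translation, $|v-\frac12|\le3\delta$ at some point of $B_{1/8}$. Since $\M_\alpha(F_{s_*})$ is totally ordered,
\[
u_\alpha^-<v<u_\alpha^+ .
\]
Thus $w=v-u_\alpha^-$ satisfies $0<w<G$. As a difference of two solutions with bounded gradient, it solves a linear uniformly elliptic equation with bounded coefficients. By the Caccioppoli inequality, it decays exponentially in $H^1$. Comparing $v$ with functions equal to $u_\alpha^-$ on larger and larger balls gives
\begin{equation}\label{nonpos}
\int F_{s_*}(x,v,Dv)-F_{s_*}(x,u_\alpha^-,Du_\alpha^-)\le0 .
\end{equation}

On $B_{1/5}+k$ with $k\ne0$, the function $v$ is within $\delta/2$ of $n_k=\lceil\alpha\cdot k\rceil$, so $W_{s_*}=\frac12(v-n_k)^2$ there. On $S$ we apply Lemma \ref{site}, which selects some $h\in\{0,\frac12,1\}$. If $h\in\{0,1\}$, then \eqref{square} and \eqref{nonpos} give $\|w-hG\|_L=0$, contradicting $0<w<G$. Hence $h=\frac12$, and the same two formulas give $P_\alpha[c]+s_*\bar\chi\le0$.
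\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $F=F_{s_*}$. Choose $t_j\downarrow0$ so that $\beta_j=\alpha+t_je_1$ is totally irrational; only countably many values of $t$ are excluded. By \eqref{monotone}, \eqref{P} and Lemma \ref{critical},
\[
P_{\beta_j}[c]+s_*\bar\chi=-\eta\big(\mu(\beta_j)-\mu(\alpha)\big)<0 .
\]
By \eqref{negative} and \eqref{meets}, every graph in $\M_{\beta_j}(F)$ meets $\mathcal O$. By Lemma \ref{basic}(1), the same holds for some $r_j\in\mathbb Q^m$ with $|r_j-\beta_j|<1/j$. Suitable translates of elements of $\M_{r_j}^{per}$ then converge, along a subsequence, to an element of $\M_\alpha^{lim}$ whose graph meets $\overline{\mathcal O}$. This limit is not Sturmian, so it is not recurrent.
\end{proof}

\section{Generic directions}\label{sec7}

\begin{proof}[Proof of Theorem \ref{main3}]
We use the parametric notation; the proof for graphs is identical. Let $B\subset\T^n$ be open, and suppose that some $\Sigma\in\M_r^{per}$ meets $B$. We claim that every direction $\beta\ne r/|r|$ close enough to $r/|r|$ lies in $\Omega_B$.

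Otherwise there are directions $\beta_j\to r/|r|$, different from $r/|r|$, and leaves $\Sigma_j\in\M_{\beta_j}$ that miss $B$. By Theorem \ref{known}(1), $\Sigma_j$ intersects $\Sigma$ for large $j$. After translating by periods of $\Sigma$, we may assume that the intersection points stay in a compact set. A subsequence of $\Sigma_j$ then converges to a leaf of $\M_r$ that intersects $\Sigma$ and misses $B$. By Theorem \ref{known}(3), this leaf is $\Sigma$, a contradiction. The claim follows, and in particular $r/|r|\in\overline{\Omega_B}$.

Now let $\alpha\in\I$, and suppose that $\M_\alpha^{lim}$ contains a non-recurrent leaf. From a fixed countable basis of $\T^n$, choose a set $B$ that meets this leaf and misses the recurrent ones. Then $\alpha\notin\Omega_B$, while the claim gives $\alpha\in\overline{\Omega_B}$. Thus $\alpha$ lies on the boundary of one of countably many open sets, and each such boundary is nowhere dense.
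\end{proof}

\begin{Rem}\label{both}
The second inclusion in \eqref{chain} can also be strict. Run the construction of Section \ref{sec6} with $\eta=0$. By \eqref{P} and Lemma \ref{critical}, the critical parameter equals $Q[1_S]/(4\bar\chi)$ for every totally irrational $\beta$ in a ball. The proof of Lemma \ref{critical} shows that this single integrand has a non-recurrent minimizer for each such $\beta$. By Theorem \ref{main3}, for a residual set of these $\beta$ no non-recurrent minimizer is a limit of periodic ones.
\end{Rem}

\section{Open problems}

\subsection{The remaining directions}
Theorem \ref{main1} leaves a countable set of directions undecided. We expect Riemannian counterexamples in every totally irrational direction, but our proof of Theorem \ref{main2} uses an exact linear structure that the area functional lacks. Both constructions also use compactly supported modifications, so they give no real-analytic example.

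\subsection{Limits along every sequence}
Our non-recurrent leaves are limits along specially chosen sequences $r_j$. A recurrent leaf is a limit along every sequence of classes converging to $\alpha$. We do not know whether this stronger property characterizes recurrence. If it does, it would be the natural replacement for Conjecture \ref{conj}.

\subsection{Tori without gaps}
Our methods need a gap, and they say nothing about metrics for which all the barriers vanish. Such metrics need not be flat \cite{MNS,N2}. In particular, we do not settle the global question raised in those papers, whether the codimension-one stable norm and the volume determine a flat torus.

\end{document}
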